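\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\setcounter{tocdepth}{1}

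\title{Frobenius Amplitude of Ample Vector Bundles without Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Frobenius amplitude of an ample vector bundle on an arbitrary
projective variety in characteristic $p$, in terms of its rank and the number
of moduli of its local frames. No lifting hypothesis and no restriction on $p$
are needed. In particular Arapura's characteristic zero bound, and a vanishing
theorem of Bott--Le Potier type, hold for all ample toric vector bundles in
every characteristic. We also show that the corresponding theorem of
Griffiths--Manivel type fails for toric bundles of rank three in every positive
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$. Varieties are integral, toric
varieties are normal, and vector bundles have positive rank. A vector bundle is
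ample, or nef, if $\sO(1)$ is so on its bundle of rank one quotients. In
characteristic $p>0$, the letter $q$ denotes a power of $p$, and $\sE^{(q)}$ is
the pullback of $\sE$ under the corresponding iterate of absolute Frobenius.

\begin{defn}[{Frobenius Amplitude, \cite{arapura1}}]
Let $\sE$ be a vector bundle on a projective scheme $X$ in characteristic
$p>0$. Its Frobenius amplitude $\phi(\sE)$ is the smallest $l\geq 0$ with the
following property: every coherent sheaf $\sF$ satisfies
$$H^i(X,\sE^{(q)}\otimes\sF)=0\qquad\text{for all $i>l$ and all $q\gg0$.}$$
\end{defn}

In characteristic zero $\phi$ is defined by reduction modulo large primes, and
Arapura showed that ample bundles then satisfy $\phi(\sE)<\rk(\sE)$
\cite[Theorem 6.1]{arapura1}. From this he recovered Le Potier's vanishing
theorem. Litt asked whether the inequality holds at a fixed prime.

\begin{question}[\cite{litt}]\label{question}
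Does every ample vector bundle in characteristic $p>0$ satisfy
$\phi(\sE)<\rk(\sE)$?
\end{question}

He proved that it does when $\rk(\sE)<p$ and both $X$ and some
$\sE^{(q)}$, $q>1$, lift to $W_2(k)$. His proof uses the theorem of Deligne
and Illusie. In this paper we obtain a bound with no such hypotheses. It
involves the following invariant.

\begin{defn}[Field of Directions]\label{def:mu}
Let $\sE$ be a vector bundle of rank $r$ on a variety $X$ with generic point
$\eta$ and function field $K$. A subfield $k\subset K_0\subset K$ is a
\emph{field of directions} for $\sE$ if there is a $K_0$-subspace
$E\subset\sE_\eta$, with $E\otimes_{K_0}K=\sE_\eta$, such that near each point
of $X$ the bundle $\sE$ has a frame of the form
$$f_1e_1,\dots,f_re_r,\qquad f_i\in K^*,\quad e_i\in E.$$
We call such a frame \emph{adapted}. We write $\mu(\sE)$ for the least
transcendence degree over $k$ of a field of directions.
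\end{defn}

Informally, the members of a system of local frames give a configuration of
points in each general fibre $\PP^{r-1}$, and $\mu(\sE)$ is the least possible
number of moduli of this configuration. Toric vector bundles have $\mu=0$, but
no group action is required. For instance, let $D_1,\dots,D_m$ be effective
Cartier divisors on any variety, and let $\lambda_1,\dots,\lambda_m$ be linear
forms on $k^r$. Suppose that the forms attached to the divisors through any one
point are independent. Then for every line bundle $\sL$, the sections of
$\sL^{\oplus r}$ with $\lambda_i(s)|_{D_i}=0$ for all $i$ form a vector bundle
with $\mu=0$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be a projective variety in characteristic $p>0$, with arbitrary
singularities, and $\sE$ an ample vector bundle on $X$. Then
$$\phi(\sE)<\rk(\sE)+\mu(\sE).$$
\end{theorem}

\begin{corollary}[Main Corollary]\label{cor:torus}
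Let $X$ be a normal projective variety in characteristic $p>0$, with a
scheme-theoretically faithful action of a torus $T$. Every ample
$T$-equivariant vector bundle $\sE$ on $X$ satisfies
$$\phi(\sE)<\rk(\sE)+\dim X-\dim T.$$
In particular Question \ref{question} has a positive answer for all toric
vector bundles, in every rank and every characteristic.
\end{corollary}

We do not settle Question \ref{question} in general. Theorem \ref{thm:main}
gives Arapura's bound only when $\mu(\sE)=0$, and it is vacuous when
$\rk(\sE)+\mu(\sE)>\dim X$.

The proof reduces to the case $\mu=0$ by means of pencils. That case rests on a
splitting principle which, unlike the usual one, preserves positivity.

\begin{theorem}[Positive Splitting Principle]\label{thm:resolution}
Let $\sE$ be a vector bundle of rank $r$ with $\mu(\sE)=0$ on a variety $X$ of
any characteristic. There are a blow-up $\pi:Y\to X$ of a nonzero ideal and an
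exact sequence
$$0\to\pi^*\sE\to\sC^0\to\sC^1\to\cdots\to\sC^{r-1}\to0$$
in which each $\sC^j$ is a finite direct sum of line bundles, each of them a
quotient of $\pi^*\sE^{\oplus r}$. In particular, if $X$ is complete and $\sE$
is nef, then all these line bundles are nef. If $X$ and $\sE$ are toric, then
$\pi$ may be taken to be a proper birational toric morphism.
\end{theorem}

Our main application is to toric varieties. For a normal variety $X$ we write
$\widetilde\Omega^j_X$ for the pushforward of $\Omega^j$ from the smooth locus.

\begin{theorem}[Bott--Le Potier Vanishing]\label{thm:bott}
Let $X$ be a projective toric variety of any characteristic, and
$\sE_1,\dots,\sE_m$ nef toric vector bundles on $X$. Put
$l=\sum_s(\rk(\sE_s)-1)$. Then
\begin{enumerate}
\item $H^i(X,\sE_1\otimes\cdots\otimes\sE_m)=0$ for $i>l$;
\item if $\sE_1$ is ample, then
$H^i(X,\widetilde\Omega^j_X\otimes\sE_1\otimes\cdots\otimes\sE_m)=0$ for $i>l$
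and all $j$.
\end{enumerate}
\end{theorem}

The range is sharp, since
$H^{r-1}(\PP^r,\Omega^r\otimes T_{\PP^r})\neq0$. For line bundles the two
statements are the theorems of Demazure and of Bott--Danilov--Steenbrink (see
\cite{buchetal,fujino}). For ample bundles, (2) is known in characteristic zero
\cite{manivel,litt}, and in characteristic $p>\sum_s\rk(\sE_s)$ when the $\sE_s$
lift to the toric lift of $X$ over $W_2(k)$ \cite{litt}. Those results do not
require equivariance. See \cite{heringetal,dirocco,nodland} for more on the
positivity and cohomology of toric bundles.

Under his hypotheses Litt proves more, namely that
$\Sym^a\sE\otimes\bigwedge^b\sE$ has no cohomology on a toric variety above
degree $\rk(\sE)-b$. This stronger statement does not survive the removal of
the lifting hypothesis.

\begin{theorem}[Failure of Griffiths--Manivel Vanishing]\label{thm:example}
In every characteristic $p>0$ there are a smooth projective toric variety $X$
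and an ample toric vector bundle $\sE$ of rank $3$ on $X$ with
$$H^1(X,\Sym^{2p-2}\sE\otimes\det\sE)\neq0.$$
\end{theorem}

For $p\geq5$ it follows from Litt's theorem that this bundle does not lift to
the toric lift of $X$. So the remark in \cite[Introduction]{litt} that toric
bundles always lift is incorrect, as one would also expect from
\cite{payne}. The theorems stated there are not affected. It also follows that
Corollary \ref{cor:torus} and Theorem \ref{thm:bott} cover bundles of rank less
than $p$ to which the lifting method does not apply.

\subsection{Sources of the method}
Resolutions of toric bundles by sums of line bundles go back to Klyachko
\cite{klyachko}. Resolutions indexed by posets of subspaces are due to Perling
\cite{perling} and to Altmann, Hochenegger and Witt \cite{ahw}, and the complex
in Section \ref{sec:resolution} is formally dual to the one in \cite{ahw}. Our
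observation is that on a suitable blow-up its terms inherit the positivity of
$\sE$, and that the torus plays no role. Lemma \ref{lem:test} is a variant of
Arapura's regularity argument \cite{arapura1,arapura2}. The use of
multiplication maps in Section \ref{sec:applications} follows
\cite{fujino,heringetal}. Theorem \ref{thm:example} applies a construction of
the kind studied in \cite{best} to the configuration $\PP^2(\FF_p)$, which
Cascini and Tanaka used against Kawamata--Viehweg vanishing \cite{cascini}.

\section{Proof of Theorem \ref{thm:resolution}}\label{sec:resolution}

\subsection{A Complex Indexed by Flags}
Let $V$ be a $k$-vector space of dimension $r$, and $\mathcal P$ a finite set
of nonzero subspaces of $V$ which contains $V$, ordered by inclusion. For a
covariant functor $M$ from $\mathcal P$ to $k$-vector spaces, put
$$C^j(M)=\bigoplus_{W_0\subsetneq\cdots\subsetneq W_j}\Hom_k(W_0,M(W_j)),$$
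$$(dc)(W_0,\dots,W_{j+1})=\sum_{i=0}^{j+1}(-1)^i
c(W_0,\dots,\widehat{W_i},\dots,W_{j+1}).$$
Here the first term of the sum is restricted to $W_0$, and the last is composed
with $M(W_j)\to M(W_{j+1})$. The complex $C^\bullet(M)$ is an exact functor of
$M$. A flag of nonzero subspaces has at most $r$ members, so
$C^j(M)=0$ for $j\geq r$.

Let $N$ be a vector space and $F\in\mathcal P\cup\{0\}$. Let $N_F$ be the
quotient of the constant functor $N$ with value $N$ for $W\subset F$ and $0$
otherwise. Let $N^F$ be the kernel of $N_V\to N_F$; its value is $N$ for
$W\not\subset F$ and $0$ otherwise.

\begin{lemma}\label{lem:flags}
$H^j(C^\bullet(N^F))=0$ for $j>0$.
\end{lemma}
\begin{proof}
We first show that the augmented complex
$0\to\Hom(F,N)\to C^\bullet(N_F)$ is exact. This is trivial for $F=0$.
Otherwise only flags inside $F$ contribute, and
$$(hc)(W_0,\dots,W_{j-1})=
\begin{cases}(-1)^jc(W_0,\dots,W_{j-1},F)&\text{if }W_{j-1}\neq F,\\
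0&\text{if }W_{j-1}=F,\end{cases}$$
together with $hc=c(F)$ in degree $0$, is a contracting homotopy. Now use the
sequence $0\to N^F\to N_V\to N_F\to0$ and the surjectivity of
$\Hom(V,N)\to\Hom(F,N)$.
\end{proof}

\subsection{The Resolution}
\begin{proof}[Proof of Theorem \ref{thm:resolution}]
Since $k$ is algebraically closed, $k$ is itself a field of directions. Let $E$
be as in Definition \ref{def:mu}. Choose a finite open cover $\{U_\alpha\}$ of
$X$ and adapted frames $(f_{\alpha i}e_{\alpha i})_{1\le i\le r}$ on $U_\alpha$.

Choose $\pi:Y\to X$ so that every ratio $t=f_{\alpha i}/f_{\alpha j}$ defines a
morphism $Y\to\PP^1$. For one function $t$, this is achieved by blowing up the
ideal $J\cdot(\sO_X:J)$, where $J=\sO_X+t\sO_X$; for several, we blow up the
product of these ideals. In the toric case $\sE$ splits equivariantly on each
invariant affine open set \cite{klyachko,payne}. So we may take $E$ to be the
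space of invariant sections over the torus, and the $f_{\alpha i}$ to be
characters. It is then enough to subdivide the fan along finitely many
hyperplanes.

Let $V=E^\vee$. Let $\mathcal P$ be the set of nonzero intersections of
hyperplanes $e_{\alpha i}^\perp\subset V$, including the empty intersection
$V$. Each $\lambda\in V$ defines a map from $\pi^*\sE\subset E\otimes_kK$ to
the constant sheaf $K$. For $W\in\mathcal P$ put
$$\sL_W=\operatorname{im}(W\otimes_k\pi^*\sE\to K).$$
This sheaf is a quotient of $\pi^*\sE^{\oplus r}$, and $\sL_W\subset\sL_{W'}$
when $W\subset W'$. Let $\sC^\bullet=C^\bullet(W\mapsto\sL_W)$, so that
$$\sC^j=\bigoplus_{W_0\subsetneq\cdots\subsetneq W_j}
W_0^\vee\otimes_k\sL_{W_j}.$$
The maps $W\otimes\pi^*\sE\to\sL_W$ give an augmentation
$\pi^*\sE\to\sC^\bullet$. It remains to show that the $\sL_W$ are invertible
and that the augmentation is a quasi-isomorphism. Both claims can be checked on
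stalks.

Let $y\in\pi^{-1}(U_\alpha)$ and $R=\sO_{Y,y}$, and drop $\alpha$ from the
notation. By the choice of $Y$ we may order the frame so that
$$f_1R\supset f_2R\supset\cdots\supset f_rR.$$
Put $f_{r+1}=0$ and $F_i=e_1^\perp\cap\cdots\cap e_i^\perp$. Thus
$F_0=V,F_1,\dots,F_{r-1}$ lie in $\mathcal P$, and $F_r=0$. Then
$$M(W):=\sL_{W,y}=\sum_{i:\ e_i|_W\neq0}f_iR=f_{i(W)}R,
\qquad i(W)=\min\{i: W\not\subset F_i\}.$$
So $\sL_W$ is invertible.

Filter $M$ by the subfunctors $W\mapsto M(W)\cap f_iR$, for $1\le i\le r+1$.
The $i$-th graded piece has value $f_iR/f_{i+1}R$ if $W\not\subset F_i$, and
$0$ otherwise. In other words it is $(f_iR/f_{i+1}R)^{F_i}$. By Lemma
\ref{lem:flags}, $C^\bullet(M)$ is exact in positive degrees.

Finally, a $0$-cocycle is determined by its component at $V$. So
$H^0(C^\bullet(M))$ is the set of $c=\sum g_ie_i\in\Hom_k(V,K)$ with
$c(W)\subset M(W)$ for all $W\in\mathcal P$. This set contains $(\pi^*\sE)_y$.
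Conversely, the dual basis vector $e_i^*$ lies in $F_{i-1}$, and
$M(F_{i-1})=f_iR$. So any such $c$ has $g_i\in f_iR$ for all $i$, and therefore
lies in $(\pi^*\sE)_y$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:torus}}

In this section $k$ has characteristic $p>0$. We write $H^{>l}=0$ to mean that
$H^i=0$ for all $i>l$.

\subsection{Fields of Directions}
A field of directions $K_0$ for $\sE$ is also one for the pullback of $\sE$
under a birational morphism, and for its tensor product with a line bundle. It
is one for $\sE^{(q)}$ as well: the Frobenius pullback of $E$ over $K_0$ is a
$K_0$-form of $\sE^{(q)}_\eta$, and an adapted frame $(f_ie_i)$ pulls back to
$(f_i^q(e_i\otimes1))$. Restriction to a subvariety needs an argument, because
the $f_i$ and $e_i$ may have zeros and poles along it.

\begin{lemma}\label{lem:restrict}
Let $K_0$ be a field of directions for $\sE$, and $Z\subset X$ a closed
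subvariety. Then $\mu(\sE|_Z)\leq\trdeg_kK_0$. The inequality is strict if some
nonzero element of $K_0$ lies in the maximal ideal of $\sO_{X,Z}$.
\end{lemma}
\begin{proof}
Let $R=\sO_{X,Z}$ and $R_0=R\cap K_0$, and let $\kappa$ be the image of $R_0$
in $k(Z)$. An element of $R_0$ which is a unit of $R$ is a unit of $R_0$, so
$\kappa$ is a field. Lifts of a transcendence basis of $\kappa$ are
algebraically independent, and generate a subfield $L$ of $K_0$ which is
contained in $R_0$. Hence $\trdeg\kappa\leq\trdeg K_0$. A nonzero element
$t\in R_0$ which is algebraic over $L$ is invertible in $L[t]\subset R$. So if
$t\neq0$ lies in the maximal ideal, it is transcendental over $L$, and
$\trdeg\kappa<\trdeg K_0$.

It remains to show that $\kappa$ is a field of directions for $\sE|_Z$. Choose
finitely many adapted frames whose domains cover $Z$ and all meet $Z$. Each is
a basis of $\sE\otimes R$. Let $u_j=h_je'_j$, for $1\le j\le N$, be the members
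of all these frames, and let $s_i=f_ie_i$, for $1\le i\le r$, be a separate
copy of one frame. Then
$$u_j=\sum_ig_{ij}s_i,\qquad g_{ij}=a_{ij}h_j/f_i\in R,\qquad a_{ij}\in K_0.$$
Form the bipartite graph which joins $s_i$ to $u_j$ when $g_{ij}\in R^*$, and
choose a spanning tree in each connected component. Moving outward from a root
of each tree, multiply the $s_i$ and $u_j$ by units of $R$ so that $g_{ij}=1$
on every edge of every tree. Absorb these units into the $f_i$ and $h_j$.

Now $h_j/f_i=a_{ij}^{-1}\in K_0^*$ on the edges of the trees. Hence
$h_j/f_i\in K_0^*$ whenever $s_i$ and $u_j$ lie in the same component. So each
$g_{ij}$ which is a unit lies in $R_0$, and the other $g_{ij}$ vanish on $Z$.
Thus every $u_j|_Z$ lies in the $\kappa$-span of the basis $(s_i|_Z)$. The
original frames, restricted to $Z$, differ from the $u_j|_Z$ by factors in
$k(Z)^*$, so they are adapted to this span.
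\end{proof}

\subsection{Pencils and Blow-ups}
We need a form of vanishing which is uniform in the coefficient sheaf.

\begin{lemma}\label{lem:test}
Let $Z$ be a projective scheme, $H$ a very ample line bundle, and $a\geq1$ an
integer. There is a vector bundle $\sT$ on $Z$ with the following property. Let
$U\subset Z$ be open, let $l\geq0$, and let $\sG$ be a vector bundle on $Z$
with $H^{>l}(U,\sG\otimes\sT)=0$. Then
$$H^{>l}(U,\sG^{(q)}\otimes\sF)=0$$
for every $q$ and every coherent sheaf $\sF$ on $Z$ such that
\begin{equation}\label{eq:reg}
H^{>0}(Z,\sF\otimes H^t)=0\quad\text{for all }t\geq aq.
\end{equation}
\end{lemma}
\begin{proof}
Let $n=\dim Z$, and choose $\rho\geq1$ such that $\sO_Z$ is $\rho$-regular with
respect to $H$. If $\mathscr M$ is $m$-regular, then
$$H^0(\mathscr M\otimes H^m)\otimes H^{-m}\to\mathscr M$$
is surjective, and it is surjective on global sections after twisting by $H^t$
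for $t\geq m$ \cite[Theorem 1.8.5]{lazarsfeld}. The long exact sequence shows
that its kernel is $(m+\rho)$-regular. So $\mathscr M$ has a left resolution
whose $j$-th term is a direct sum of copies of $H^{-m-j\rho}$.

Take $m=a+n$ and $\sT=\bigoplus_{j=0}^nH^{-m-j\rho}$. Cohomology on $U$
vanishes above degree $n$, so the resolution gives
$H^{>l}(U,\sG\otimes\mathscr M)=0$ for every $m$-regular $\mathscr M$. Let $F$
be the $q$-th power Frobenius of $Z$. By \eqref{eq:reg} and the projection
formula, $F_*\sF$ is $m$-regular. The projection formula also gives
$H^i(U,\sG\otimes F_*\sF)=H^i(U,\sG^{(q)}\otimes\sF)$.
\end{proof}

We call $\sT$ an \emph{$a$-test bundle}. A fixed sheaf $\sF$ satisfies
\eqref{eq:reg} for all $q\gg0$. So to prove $\phi(\sE)\leq l$, it is enough to
find a single $q$ with $H^{>l}(Z,\sE^{(q)}\otimes\sT)=0$.

\begin{lemma}\label{lem:pencil}
Let $Y$ be a projective variety, $f:Y\to\PP^1$ a nonconstant morphism, and
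$\sG$ a vector bundle on $Y$. If $\phi(\sG|_{Y_b})\leq l$ for every closed
scheme-theoretic fibre $Y_b$, then $\phi(\sG)\leq l+1$.
\end{lemma}
\begin{proof}
Let $\sT$ be a $1$-test bundle on $Y$. For each $b$, choose $q_b$ with
$H^{>l}(Y_b,\sG^{(q_b)}\otimes\sT)=0$. As $f$ is flat, cohomology and base
change gives an affine neighbourhood $B_b$ of $b$ with
$H^{>l}(f^{-1}(B_b),\sG^{(q_b)}\otimes\sT)=0$.

Let $\sF$ be coherent. By Lemma \ref{lem:test}, the sheaves
$R^if_*(\sG^{(q)}\otimes\sF)$ with $i>l$ vanish on $B_b$ for all $q\gg0$.
Finitely many $B_b$ cover $\PP^1$, so for $q\gg0$ these sheaves are zero. The
Leray spectral sequence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $X$ be a projective variety, $I\neq0$ an ideal sheaf with zero scheme $Z$,
and $\pi:Y\to X$ its blow-up, with $\sO_Y(1)=I\sO_Y$. Let $\sE$ be a vector
bundle on $X$. Suppose that $\phi(\sE|_Z)\leq l$, and that
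$$\phi(\pi^*\sE^{(q_0)}\otimes\sO_Y(1))\leq l\quad\text{for all }q_0\gg0.$$
Then $\phi(\sE)\leq l$.
\end{lemma}
\begin{proof}
Choose a very ample $H$ such that $I\otimes H$ is globally generated. Let $\sT$
be a $1$-test bundle on $X$, and $\sT_Z$ a $2$-test bundle on $Z$, both with
respect to $H$. Fix $q_0$ so large that $\sG=\sE^{(q_0)}$ satisfies
$$H^{>l}(Z,\sG\otimes\sT_Z)=0\qquad\text{and}\qquad
\phi(\pi^*\sG\otimes\sO_Y(1))\leq l.$$

A set of $N$ sections generating $I\otimes H$ makes
$\bigoplus_{m\geq0}(I^m/I^{m+1})\otimes H^m\otimes\sT$ into a coherent sheaf on
$X\times\mathbb A^N$. Serre vanishing over $\mathbb A^N$ gives a constant $b$
such that
$$H^{>0}(Z,(I^m/I^{m+1})\otimes\sT\otimes H^t)=0
\quad\text{for all }m\geq0\text{ and }t\geq m+b.$$
So if $q\geq b$ and $m<q$, the sheaf $(I^m/I^{m+1})\otimes\sT$ satisfies
\eqref{eq:reg} with $a=2$. Applying Lemma \ref{lem:test} on $Z$ to each of
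these sheaves, we get
$$H^{>l}(X,\sG^{(q)}\otimes\sT\otimes\sO_X/I^q)=0\quad\text{for }q\geq b.$$
For $q\gg0$ we have $R\pi_*\sO_Y(q)=I^q$, and therefore
$$H^i(X,\sG^{(q)}\otimes\sT\otimes I^q)
=H^i(Y,(\pi^*\sG\otimes\sO_Y(1))^{(q)}\otimes\pi^*\sT).$$
The right side vanishes for $i>l$ and $q\gg0$. Hence
$H^{>l}(X,\sG^{(q)}\otimes\sT)=0$ for some $q$, which is enough.
\end{proof}

\subsection{The Main Theorem}
We use the standard properties of ample and nef bundles and their
$\mathbb Q$-twists \cite[Chapter 6]{lazarsfeld}, \cite{barton}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r=\rk(\sE)$, $\mu=\mu(\sE)$ and $l=r-1+\mu$. We prove $\phi(\sE)\leq l$ by
induction on $\dim X$; the case of a point is trivial. Fix a field of
directions $K_0$ of transcendence degree $\mu$.

Every coherent sheaf on a projective scheme has a finite filtration whose
quotients are pushed forward from closed subvarieties. So a bound for $\phi$
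which holds on all closed subvarieties of a projective scheme holds on that
scheme. By Lemma \ref{lem:restrict} and induction, we get $\phi(\sE|_Z)\leq l$
for every closed subscheme $Z\subsetneq X$. By Lemma \ref{lem:blowup}, it is
now enough to find one blow-up $\pi:Y\to X$ such that
$$\sG=\pi^*\sE^{(q_0)}\otimes\sO_Y(1)$$
has $\phi(\sG)\leq l$ for all $q_0\gg0$.

For any blow-up, $\sG$ is ample when $q_0\gg0$. Indeed, choose an ample $H$ on
$X$ such that $\pi^*H\otimes\sO_Y(1)$ is ample, and a rational $\epsilon>0$
such that $\sE\langle-\epsilon H\rangle$ is nef. Then
$\sE^{(q_0)}\otimes H^{-1}$ is nef once $\epsilon q_0\geq1$. So $\sG$ is the
tensor product of a nef bundle and an ample line bundle.

Suppose first that $\mu=0$. Take $Y$ as in Theorem \ref{thm:resolution}. Pull
back the resolution by the $q_0$-th power Frobenius and twist by $\sO_Y(1)$. It
stays exact, since it is a bounded exact complex of vector bundles. We obtain a
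right resolution of $\sG$, in degrees $0,\dots,r-1$, by direct sums of line
bundles. These line bundles are quotients of $\sG^{\oplus r}$, hence ample. The
resolution stays exact after a further Frobenius pullback and after tensoring
with any coherent sheaf. Serre vanishing therefore gives $\phi(\sG)\leq r-1$.

Now suppose that $\mu>0$. Choose $t\in K_0\setminus k$, and take a blow-up $Y$
on which $t$ defines a morphism $f:Y\to\PP^1$. The field $K_0$ is a field of
directions for $\sG$. Let $Z$ be a closed subvariety of a fibre $Y_b$. Then
$t-b$, or $1/t$ if $b=\infty$, is a nonzero element of $K_0$ in the maximal
ideal of $\sO_{Y,Z}$. So $\mu(\sG|_Z)\leq\mu-1$ by Lemma \ref{lem:restrict}.
Since $\dim Z<\dim X$ and $\sG|_Z$ is ample, induction gives
$\phi(\sG|_Z)\leq l-1$. Thus $\phi(\sG|_{Y_b})\leq l-1$ for all $b$, and Lemma
\ref{lem:pencil} gives $\phi(\sG)\leq l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
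By Sumihiro's theorem \cite{sumihiro}, $X$ is covered by invariant affine open
sets. On each of them $\sE$ is generated by semi-invariant sections, so near
every point it has a frame of semi-invariant sections. As the action is
faithful, every character of $T$ is the weight of a nonzero semi-invariant
rational function. So these frames have the form $(f_ie_i)$, with $f_i\in K^*$
and $e_i$ an invariant rational section.

The coordinates of an invariant rational section in an invariant basis are
invariant functions. Hence the invariant rational sections are a $K^T$-form of
$\sE_\eta$, and $K^T$ is a field of directions. Its transcendence degree is
$\dim X-\dim T$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Applications}\label{sec:applications}

Known results turn a bound for $\phi$ into vanishing theorems for the bundle
itself. In the following corollary only the variety is required to lift.

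\begin{corollary}
Let $\sE$ be an ample vector bundle of rank $r$ on a normal projective variety
$X$ of dimension $n$ in characteristic $p>0$.
\begin{enumerate}
\item If $X$ lifts to $W_2(k)$ together with its Frobenius morphism, then
$H^i(X,\widetilde\Omega^j_X\otimes\sE)=0$ for $i\geq r+\mu(\sE)$ and all $j$.
\item If $X$ is smooth, lifts to $W_2(k)$, and $n<p$, then
$H^i(X,\Omega^j_X\otimes\sE)=0$ for $i+j\geq n+r+\mu(\sE)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For an arbitrary vector bundle $\sE$, the group in (1) vanishes when
$i>\phi(\sE)$ \cite[Section 4]{litt}, and the group in (2) vanishes when
$i+j>n+\phi(\sE)$ \cite[Section 8]{arapura1}. Now apply Theorem
\ref{thm:main}.
\end{proof}

For toric bundles we can work directly with the resolution, in all
characteristics at once.

\begin{proof}[Proof of Theorem \ref{thm:bott}]
Put $\sG=\sE_1\otimes\cdots\otimes\sE_m$. Apply Theorem \ref{thm:resolution} to
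each $\sE_s$, and pull the resolutions back to a common toric modification
$\pi:Y\to X$. Their tensor product is a right resolution of $\pi^*\sG$, in
degrees $0,\dots,l$, by direct sums of nef line bundles. These line bundles
have no higher cohomology, by Demazure vanishing, and $R\pi_*\sO_Y=\sO_X$
(see \cite{danilov}). This proves (1).

For (2), let $[d]:X\to X$ be the toric morphism extending $z\mapsto z^d$ on the
torus, and let $H$ be ample. We have $[d]^*H\simeq H^d$, and
$\sE_1\langle-\epsilon H\rangle$ is nef for some $\epsilon>0$. So for fixed
$a$, the toric bundle $[d]^*\sE_1\otimes H^{-a}$ is nef when $d\gg0$. By (1),
$H^{>l}(X,[d]^*\sG\otimes H^{-a})=0$ for $d\gg0$. Apply this to the first
$\dim X+1$ terms of a left resolution of $\widetilde\Omega^j_X$ by sums of line
bundles $H^{-a}$. For $i>l$ and $d\gg0$ we get
$$H^i(X,\sG\otimes[d]_*\widetilde\Omega^j_X)
=H^i(X,[d]^*\sG\otimes\widetilde\Omega^j_X)=0.$$
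Since $\widetilde\Omega^j_X$ is an $\sO_X$-linear direct summand of
$[d]_*\widetilde\Omega^j_X$ \cite{fujino}, this proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

\subsection{The Bundle}
Let $N=p^2+p+1$ and $E=k^3$. Let $e_1,\dots,e_N\in\FF_p^3\subset E$ be nonzero
vectors, one on each line of $\FF_p^3$. We regard $E$ as the space of linear
forms on $\PP^2$. For $S\subset\{1,\dots,N\}$, let $E_S$ be the span of the
$e_i$ with $i\in S$.

Let $X$ be the permutohedral variety with torus $\mathbb G_m^N/\mathbb G_m$. It
is smooth and projective. Its invariant prime divisors $D_S$ are indexed by the
nonempty proper subsets $S\subset\{1,\dots,N\}$, and its cones by the chains of
such subsets. We choose signs so that a character $z^u$, where $\sum u_i=0$,
has order $-\sum_{i\in S}u_i$ along $D_S$. The character
$w_i=z_i^N/(z_1\cdots z_N)$ then has order $|S|-N$ along $D_S$ if $i\in S$, and
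order $|S|$ otherwise.

For $m\geq1$ put
$$\sQ_m=\sum_{i=1}^N\sO_X\cdot w_i^me_i\subset E\otimes_kk(X).$$
On the affine chart of a maximal chain, the $w_i$ are totally ordered by
divisibility. Run through them in this order, and keep the index $i$ whenever
$e_i$ is independent of the earlier vectors. The sections $w_i^me_i$ which are
kept form a frame. So $\sQ_m$ is a globally generated toric vector bundle of
rank $3$. Fix an ample invariant divisor $A$. Then $\sE=\sQ_m(A)$ is an ample
toric bundle. We show that it has the required property when $m\gg0$.

\subsection{Its Cohomology}
Put $a=2p-2$ and $\sG=\Sym^a\sE\otimes\det\sE$. After trivializing $\det E$,
the invariant rational sections of $\sG$ are the forms $P\in\Sym^aE$. We
determine which of them are regular along $D_S$.

Let $\tau$ be a uniformizer along $D_S$, and choose a basis of $E$ extending a
basis of $E_S$. At the generic point of $D_S$, a frame of $\sQ_m$ is obtained
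by multiplying the basis vectors in $E_S$ by $\tau^{m(|S|-N)}$ and the others
by $\tau^{m|S|}$. So a frame of $\Sym^a\sQ_m\otimes\det\sQ_m$ is obtained by
multiplying each monomial of degree $a$ by $\tau^{m\nu}$, where
$$\nu=(2p+1)|S|-N(d+\dim E_S)$$
and $d$ is the degree of the monomial in the variables from $E_S$. There are
four cases.
\begin{itemize}
\item If $\dim E_S=1$, then $|S|=1$ and $\nu\leq2p+1-N<0$.
\item If $\dim E_S=3$, then $d=a$ and $\nu=(2p+1)(|S|-N)<0$.
\item If $\dim E_S=2$ and $|S|\leq p$, then $\nu\leq(2p+1)p-2N<0$.
\item If $\dim E_S=2$ and $|S|=p+1$, then $\nu=p-1-Nd$. This is positive for
$d=0$ and negative for $d>0$.
\end{itemize}
The sets in the last case are exactly the sets $S_x=\{i:e_i(x)=0\}$ for
$x\in\PP^2(\FF_p)$.

In no case is $\nu=0$. Twisting by $A$ changes the exponents $m\nu$ by amounts
independent of $m$, so for $m\gg0$ it does not change their signs. Fix such an
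$m$. Then $P$ is regular along $D_{S_x}$ if and only if $P(x)=0$, and $P$ is
regular along every other $D_S$.

Now consider the \v Cech complex of $\sG$ for the cover of $X$ by the charts of
the maximal cones, and take its part of weight zero. Let $\Delta$ be the full
simplex on the set of maximal cones. Let $\Delta_x$ be the face spanned by the
cones containing the ray of $S_x$. The sets $S_x$ are pairwise incomparable, so
each cone contains at most one of these rays. Choose coordinates in $\FF_p^3$
for each $x$. Evaluation then gives a short exact sequence of complexes
$$0\to\check C^\bullet(\sG)_0\to C^\bullet(\Delta,\Sym^aE)\to
\bigoplus_xC^\bullet(\Delta_x,k)\to0.$$
As $\Delta$ and the $\Delta_x$ are nonempty simplices,
$$H^1(X,\sG)_0=\coker\Big(\Sym^{2p-2}E\to\bigoplus_{x\in\PP^2(\FF_p)}k\Big).$$

It remains to see that this evaluation map is not surjective. We use the
Chevalley--Warning argument. Since $2p-2<3(p-1)$, every monomial of degree
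$2p-2$ in three variables has an exponent less than $p-1$, so its sum over
$\FF_p^3$ is zero. A form $P$ of degree $2p-2$ vanishes at the origin and is
invariant under scaling by $\FF_p^*$. Hence
$$(p-1)\sum_{x\in\PP^2(\FF_p)}P(x)=0.$$
The image therefore lies in a hyperplane, and $H^1(X,\sG)\neq0$. \qed

\begin{remark}
By Theorem \ref{thm:bott}, the same bundle satisfies
$H^i(X,\Omega^j_X\otimes\sE)=0$ for all $i\geq3$ and all $j$. In \cite{litt}
the vanishing theorems of Le Potier type and of Griffiths--Manivel type come
from a single argument. For toric bundles, the first holds unconditionally and
the second does not.
\end{remark}

\end{document}
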